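\documentclass[12pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
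\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ext}{Ext}
\numberwithin{equation}{section}

\begin{document}

\title[The irregularity complex of binomial $D$--modules]{On the irregularity complex of binomial $D$--modules and of Fourier transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the complex of Gevrey solutions of a holonomic binomial $D$--module, for any parameter, any rational order and any coordinate subspace, is the solution complex of an explicit regular holonomic complex: the restriction of a Gr\"obner deformation. The same holds for every partial Fourier transform of a regular holonomic module. We deduce algebraic formulas for the irregularity sheaf along a coordinate hyperplane and for its Gevrey graded pieces, and an algorithm for their cohomology at every point. For totally nonresonant parameters, the irregularity complex of a binomial $D$--module is, in any codimension, a direct sum of solution complexes of regular hypergeometric systems. For very generic parameters we give a formula for all its stalks.
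\end{abstract}

\maketitle

\section{Introduction}

The irregularity complex of a holonomic $D$--module was defined by Z.~Mebkhout \cite{Meb}. It measures the difference between formal and convergent solutions along a subvariety. Along a smooth hypersurface it is a perverse sheaf, filtered by Gevrey order, and Y.~Laurent and Z.~Mebkhout \cite{LM} showed that its slopes and its local Euler characteristic can be computed algebraically. The complex itself is transcendental in general. In this paper we show that it has an algebraic description for binomial $D$--modules and, more generally, for Fourier transforms of regular holonomic modules.

We write $D=\C[x_1,\ldots,x_n]\langle\partial_1,\ldots,\partial_n\rangle$ for the Weyl algebra, $R=\C[\partial]$ and $X=\C^n$. Let $A=(a_{ij})\in\Z^{d\times n}$ have nonzero columns $a_1,\ldots,a_n$ which generate $\Z^d$ and span a pointed cone. It grades $D$ by $\deg x_j=a_j=-\deg\partial_j$ and defines the Euler operators $E_i=\sum_ja_{ij}x_j\partial_j$. To an $A$--graded binomial ideal $I\subset R$ and a vector $\beta\in\C^d$, A.~Dickenstein, L.F.~Matusevich and E.~Miller \cite{DMM} attach the binomial $D$--module
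$$M_A(I,\beta)=D/\bigl(DI+D(E_1-\beta_1,\ldots,E_d-\beta_d)\bigr).$$
The toric ideal of $A$ gives the GKZ hypergeometric module $M_A(\beta)$.

The slopes of $M_A(\beta)$ along coordinate subspaces were found by M.~Schulze and U.~Walther \cite{SW}, and its Gevrey series solutions were constructed by M.C.~Fern\'andez-Fern\'andez \cite{F}. She and F.J.~Castro-Jim\'enez \cite{FC2} determined the slopes of binomial $D$--modules and, for generic $\beta$, the dimension of the generic stalk of their irregularity along a coordinate hyperplane. For $M_A(\beta)$ this dimension is now known for all $\beta$ \cite{BF}, and it is upper semicontinuous \cite{Tan}. The whole irregularity complex has been described for $d=1$ \cite{FC1}. For general $A$, the description of its higher cohomology at non generic points is left as an open problem in the introduction of \cite{F}.

Our main result is Theorem \ref{main}. Let $M$ be a holonomic $D$--module with regular Fourier transform, for instance any holonomic $M_A(I,\beta)$. Let $i_Y:Y\to X$ be a coordinate subspace and $s\geq1$ a rational number. Give weight $1$ to the coordinates along $Y$ and weight $s$ to the others, and let $\Sp_s(M)$ be the graded module of $M$ for the Kashiwara--Malgrange filtration with these weights. We prove that $i_Y^*\Sp_s(M)$ is regular holonomic and that
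\begin{equation}\label{intro}
\mathbf R\cH om_D\bigl(M,\cO_{X|Y}(s)\bigr)\simeq\mathbf R\cH om_{D_Y}\bigl(i_Y^*\Sp_s(M),\cO_Y\bigr),
\end{equation}
where $\cO_{X|Y}(s)$ is the sheaf of Gevrey series of order $s$ along $Y$. Thus, at every point and in every cohomological degree, the Gevrey solutions of $M$ correspond to the formal solutions of $\Sp_s(M)$, and their dimension can be computed with Gr\"obner bases (Corollary \ref{algorithm}). Partial Fourier transforms and Gevrey multi-orders are also allowed. No algebraic formula of this kind can hold for all holonomic modules (Example \ref{bessel0}). When $Y$ is a hyperplane, Theorem \ref{irr} gives regular holonomic modules whose solution complexes are the irregularity sheaf, its quotients by the Gevrey filtration and its graded pieces.

In Section \ref{binomial} we apply this to the problem of \cite{F}. If $\beta$ avoids an explicit countable union of hyperplanes, the irregularity complex of $M_A(I,\beta)$ along any coordinate subspace is a semisimple perverse sheaf. Its summands are solution complexes of regular GKZ systems attached to facets of polytopes, and its Gevrey filtration splits (Theorem \ref{decomposition}). For very generic $\beta$ the higher cohomology vanishes at all points, and the dimension of each stalk is a sum of signed Euler characteristics of hypersurfaces in tori (Corollary \ref{stalks}). For the remaining parameters our description is the algebraic one of Section \ref{fourier}; we do not give a closed combinatorial formula.

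The case $s=1$, $Y=X$ of \eqref{intro} is close to known results. The holomorphic solutions of a Fourier transform were described topologically by B.~Malgrange and L.~Daia \cite{Daia} (see also \cite{IT}), and A.~D'Agnolo and M.~Kashiwara related the Fourier transform to specialization at infinity \cite{DK1,DK2}. Gr\"obner deformations were used to compute holonomic ranks in \cite{SST} and characteristic cycles in \cite{BF}. Our proof of \eqref{intro} applies the Frobenius method to the deformation parameter, on each term of a free resolution. The resulting series define differential operators of infinite order which act on Gevrey series and carry $M$ to $\Sp_s(M)$. The use of infinite order operators to pass from irregular to regular systems goes back to M.~Kashiwara and T.~Kawai \cite{KK2}.

\section{Preliminaries on Gevrey series, Gr\"obner deformations and partial Fourier transforms}

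\noindent{\em Gevrey series and irregularity.}

Fix $\sigma\subseteq\{1,\ldots,n\}$ and $Y=\{x_j=0:j\notin\sigma\}$. Let $D_Y$ be the Weyl algebra of $Y$, $\cO_Y$ its sheaf of holomorphic functions, and $i_Y^*M=(D/\sum_{j\notin\sigma}x_jD)\otimes_D^{\mathbf L}M$. Let $\hO$ be the formal completion of $\cO_X$ along $Y$.

A {\em Gevrey weight} is a vector $w\in\Q^n$ with $w_j=1$ for $j\in\sigma$ and $w_j\geq1$ for all $j$. We write $q$ for a common denominator of the $w_j$, and $\alpha!^w=\prod_j\alpha_j!^{w_j}$. The sheaf $\cO(w)\subseteq\hO$ of Gevrey series of multi-order $w$ has as germs at $p\in Y$ those $f\in\hO_p$ for which there is $C>0$ with
$$|\partial^\alpha f(p)|\leq C^{|\alpha|+1}\alpha!^w\qquad(\alpha\in\N^n).$$
Equivalently, if $f=\sum_\gamma f_\gamma(x_\sigma)x^\gamma$ is the expansion in the variables $x_j$, $j\notin\sigma$, then the Borel transform $\sum_\gamma f_\gamma x^\gamma/\gamma!^{w-1}$ converges near $p$. When $w_j=s$ for all $j\notin\sigma$ we write $s$ in place of $w$. So $\cO(s)=\cO_{X|Y}(s)$ and $\cO(1)=\cO_X|_Y$. We put $\cO(\infty)=\hO$.

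For a sheaf $\mathcal F$ of $D$--modules we write $\Sol(M,\mathcal F)=\mathbf R\cH om_D(M,\mathcal F)$. It is computed by any resolution of $M$ by free modules of finite rank, and it has no cohomology in degrees $>n$. For $D_Y$--modules we abbreviate $\Sol(\,\cdot\,,\cO_Y)$ to $\Sol$. Since $\hO=\cH om_{D_Y}(D/\sum_{j\notin\sigma}x_jD,\cO_Y)$, adjunction gives, for holonomic $M$,
\begin{equation}\label{formal}
\Sol(M,\hO)\simeq\Sol(i_Y^*M).
\end{equation}
The irregularity complexes are $\Irr_Y^{(s)}(M)=\Sol(M,\cO(s)/\cO(1))$ and $\Irr_Y=\Irr_Y^{(\infty)}$. We normalize perversity so that the solution complex of a holonomic module is perverse. If $Y$ is a hyperplane and $M$ is holonomic, then the $\Irr_Y^{(s)}(M)$ are perverse sheaves on $Y$ and form an increasing filtration of $\Irr_Y(M)$ \cite[Th\'eor\`eme 6.3.3]{Meb}.

The weight $w$ defines a filtration of $D$, with order function $\ord=\ord_w$ given by
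$$\ord\partial_j=w_j,\qquad\ord x_j=1-w_j.$$
For $w=s$ this is the filtration $F+(s-1)V$ of \cite{LM,SW}. Its Rees ring is Noetherian, being a homogenized Weyl algebra with relations $[\partial_j,x_j]=h^q$.

\medskip
\noindent{\em Gr\"obner deformations.}

A vector $v\in\Z^n$ grades $D$ by $\deg_v\partial_j=v_j=-\deg_vx_j$. Let $V_kD$ be the span of the monomials of degree $\leq k$, and let $\theta_v=\sum_jv_jx_j\partial_j$. A good $V$--filtration of $M$ has a Rees module
$$\cR=\bigoplus_k(V_kM)t^k\subseteq M[t,t^{-1}].$$
We let a homogeneous $P\in D$ act on $M[t,t^{-1}]$ as $Pt^{\deg_vP}$. Then $\cR$ is a finitely generated $D[t]$--module and $\cR/(t-1)\cR=M$. The operator
$$\nabla(ut^k)=\bigl((\theta_v+k)u\bigr)t^k$$
commutes with $D$ and satisfies $\nabla t=t(\nabla+1)$.

Suppose that $b(\nabla)\cR\subseteq t\cR$ for a polynomial $b$. All such polynomials will be taken monic and nonconstant. If $b=b_1b_2$, then $t\cR+b_1(\nabla)\cR$ is the Rees module of another good filtration, with polynomial $b_1(z-1)b_2(z)$. After finitely many such steps $b$ is {\em nonresonant}: no two of its roots differ by a nonzero integer. For such a filtration, called a Kashiwara--Malgrange filtration, we set
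$$\gr^vM=\cR/t\cR.$$
This is a $v$--graded $D$--module on which $\theta_v$ acts locally finitely. Our statements hold for any choice of this filtration.

\medskip
\noindent{\em Partial Fourier transforms.}

\begin{definition}
Let $S\subseteq\{1,\ldots,n\}$. A $D$--module is {\em $S$--regular} if its twist by the automorphism $x_j\mapsto\partial_j$, $\partial_j\mapsto-x_j$ ($j\in S$) is regular holonomic in the algebraic sense, that is, including at infinity.
\end{definition}

This class is stable under subquotients and extensions. The twist turns restriction to $x_j=0$ into restriction if $j\notin S$ and into integration if $j\in S$. Hence, for $S$--regular $M$, the cohomology modules of $i_Y^*M$ are $(S\cap\sigma)$--regular. Moreover $M[x_n^{-1}]$ is $S$--regular. Indeed, the kernel and cokernel of $M\to M[x_n^{-1}]$ are external products of restriction modules of $M$ with the Dirac module in $x_n$.

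We will use the following theorem of J.-L.~Brylinski \cite[\S7]{Bry}: an $S$--regular module on which $\sum_{j\in S}x_j\partial_j$ acts locally finitely is regular holonomic on the complex manifold $X$.

Let $o_S$ be the order function which gives weight $1$ to $x_j$ for $j\in S$ and to $\partial_j$ for $j\notin S$, and weight $0$ to the other generators.

\begin{proposition}\label{KK}
Let $M$ be $S$--regular and $v\in\Z^n$.
\begin{enumerate}
\item[i)] For $u\in M$ there are $b$ and $P\in V_{-1}D$ with $b(\theta_v)u=Pu$ and $o_S(P)\leq\deg b$. The same holds for any multiple of $b$.
\item[ii)] The module $\gr^vM$ is $S$--regular.
\end{enumerate}
\end{proposition}

\begin{proof}
The twist changes the signs of the $v_j$ with $j\in S$, adds a constant to the corresponding operator $\theta_v$, and turns $o_S$ into the usual order. So we may assume $S=\emptyset$. With $t\partial_t=\nabla$, the module $\widetilde M=M[t,t^{-1}]$ is the direct image on $X\times\C$ of the inverse image of $M$ under the map $X\times\C^*\to X$, $(x,t)\mapsto(t^{v_j}x_j)_j$. Hence it is regular holonomic.

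Let $U_m\subseteq\widetilde M$ be the $\C[x,t]$--module generated by the $\partial^\gamma\nabla^ju$ with $|\gamma|+j\leq m$. By a theorem of Kashiwara and Kawai (\cite{KK1,KK2}; see \cite{Lau2}), every section of a regular holonomic module has a regular $b$--function along a smooth hypersurface. This means that, analytically near each point of $\{t=0\}$, there is $b$ with $b(\nabla)u\in tU_{\deg b}$. For any $b$, let $Z_b$ be the support of the class of $b(\nabla)u$ in $U_{\deg b}/tU_{\deg b}$. These sets are Zariski closed, $Z_{bb'}\subseteq Z_b$, and their intersection is empty by faithful flatness of analytic local rings. So some $Z_b$ is empty, and $b(\nabla)u\in tU_{\deg b}$ globally. The coefficient of $t^0$ in this relation in $M[t,t^{-1}]$ gives i). For the assertion on multiples, multiply on the left by a polynomial in $\theta_v$.

By i), applied to generators, $\gr^vM$ is defined. If $\cR$ is the corresponding Rees module, then $(t^k\cR)_{k\in\Z}$ is a Kashiwara--Malgrange filtration of $\widetilde M$ along $t=0$. Thus $\gr^vM$ is the module of nearby cycles of $\widetilde M$, and nearby cycles preserve regular holonomicity \cite{Kas,Bei}.
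\end{proof}

\section{Deforming a $D$--module without changing its Gevrey solutions}

We fix a Gevrey weight $w$. A {\em word} is a monomial in the free algebra on the letters $x_j,\partial_j$. Its order is the sum of the orders of its letters. For an element of the free algebra and an integer $N\geq1$ we put
$$\Bigl\|\sum_\omega c_\omega\omega\Bigr\|_N=\sum_\omega|c_\omega|N^{\ord\omega}.$$
These norms are submultiplicative.

\begin{lemma}\label{words}
Let $p\in Y$ and $f\in\cO(w)_p$. There is $C>0$ such that
$$|\partial^\alpha(\omega f)(p)|\leq C^N\alpha!^wN^{\ord\omega}$$
for every word $\omega$, every $\alpha\in\N^n$ and every $N>|\alpha|+\operatorname{length}(\omega)$.
\end{lemma}

\begin{proof}
For $P\in D$, the number $(Pf)(p)$ depends only on the class of $P$ in the right module $D/\sum_j(x_j-p_j)D=\C[\partial]$. In this module
$$\partial^\gamma\cdot\partial_j=\partial^{\gamma+e_j},\qquad\partial^\gamma\cdot x_j=p_j\partial^\gamma+\gamma_j\partial^{\gamma-e_j}.$$
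On polynomials $\sum c_\gamma\partial^\gamma$ of degree $<N$ consider the norm $\sum|c_\gamma|N^{w\cdot\gamma}$. The letter $\partial_j$ multiplies it by $N^{w_j}$. The letter $x_j$ multiplies it by at most $(1+|p_j|)N^{1-w_j}$, because $p_j=0$ when $w_j>1$. Moreover $|\partial^\gamma f(p)|\leq C_0^NN^{w\cdot\gamma}$ for $|\gamma|<N$. Hence $|\partial^\alpha(\omega f)(p)|\leq C_1^NN^{w\cdot\alpha+\ord\omega}$. To conclude, use $N^{\alpha_j}\leq e^N\alpha_j!$.
\end{proof}

\begin{definition}
A series $Q(t)=\sum_kQ_kt^k\in D[[t]]$ is {\em entire} if there are $c\in\N$ and lifts of the $Q_k$ to the free algebra with the following properties. The words in $Q_k$ have length at most $c(k+1)$, and for each $\lambda>1$ there is $C_\lambda$ such that
$$\|Q_k\|_N\leq C_\lambda\lambda^{-k}e^{cN}\qquad(k\geq0,\ N\geq1).$$
\end{definition}

\begin{lemma}\label{entire}
The entire series form a ring containing $D[t]$. The formula $Q(1)f=\sum_kQ_kf$ defines a homomorphism from this ring to the ring of endomorphisms of the sheaf $\cO(w)$.
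\end{lemma}

\begin{proof}
The first assertion follows from submultiplicativity. Lemma \ref{words} with $N=|\alpha|+c(k+1)+1$ gives
$$|\partial^\alpha(Q_kf)(p)|\leq C_\lambda\lambda^{-k}C_2^{|\alpha|+k+1}\alpha!^w,$$
where $C_2$ does not depend on $\lambda$. Take $\lambda=2C_2$. Then the series of the Borel transforms of the $Q_kf$ converges normally near $p$. These local sums glue, so $Q(1)$ is a sheaf endomorphism. For two entire series, the same estimate shows that $\sum_{j,k}\partial^\alpha(Q_jQ'_kf)(p)$ converges absolutely. Hence $Q(1)Q'(1)=(QQ')(1)$.
\end{proof}

By a {\em family} we mean a finitely generated $D[t]$--module without $t$--torsion, together with a $D$--linear operator $\nabla$ such that $\nabla t=t(\nabla+1)$. Give $t$ order zero. A choice of generators defines a good filtration of a family, and so an order function on it. Another choice changes this function by a bounded amount. Since the Rees ring is Noetherian, the filtration induced on a submodule is also good.

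We call a family {\em slow} if there is $\kappa\in(0,1)$ such that each of its elements $u$ satisfies $\ord(\nabla^ku)\leq\kappa k+O(1)$ as $k\to\infty$. By the preceding remarks, subfamilies and quotient families of a slow family are slow. If $\cR$ is slow, so is $t^{-k}\cR$.

Let $b$ have degree $m$, and let $P$ be an $r\times r$ matrix over $D[t]$ whose entries have order $<m$. The {\em elementary family} $\cE(b,P)$ is the free $D[t]$--module with basis $\nabla^ju_i$, for $1\leq i\leq r$ and $0\leq j<m$, where $\nabla$ is determined by
$$b(\nabla)u=tPu,\qquad u=(u_1,\ldots,u_r)^{\top}.$$
Writing this basis as a column $\mathbf e$, we have
$$\nabla\mathbf e=\bigl(\Gamma+B(t)\bigr)\mathbf e,\qquad B(t)=\sum_{i=1}^{\ell}B_it^i,$$
where $\Gamma$ is a complex matrix with $b(\Gamma)=0$. Choose $\kappa\in(0,1)$ with $\ord P\leq\kappa m$, and assign the shift $j\kappa$ to the basis vector $\nabla^ju_i$. Then $\nabla$ raises the shifted order by at most $\kappa$. In particular, elementary families are slow.

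\begin{lemma}\label{gauge}
If $b$ is nonresonant, there is a matrix $H(t)$ over $D[[t]]$ with $H(0)=1$ and $\nabla(H\mathbf e)=\Gamma H\mathbf e$, such that the entries of $H$ and $H^{-1}$ are entire.
\end{lemma}

\begin{proof}
The equations for $H=\sum H_kt^k$ and $H^{-1}=\sum G_kt^k$ are
$$(k-\ad\Gamma)H_k=-\sum_iH_{k-i}B_i,\qquad(k-\ad\Gamma)G_k=\sum_iB_iG_{k-i}.$$
By nonresonance, $k-\ad\Gamma$ is invertible for $k\geq1$. We lift the $B_i$ to the free algebra using normally ordered monomials, and solve both recursions there.

Let $l_i\in[0,m)$ be the shifts of the basis vectors. For a matrix $Q$ over the free algebra put $\|Q\|_N=\max_i\sum_j\|Q_{ij}\|_NN^{l_j-l_i}$. This norm is submultiplicative, and $\|\Gamma\|_N$ and $\|B_i\|_N$ are at most $CN^\kappa$. The map $(k-\ad\Gamma)^{-1}$ has complex coefficients which are bounded independently of $k$. So its operator norm $r_k$ is at most $C'N^{2m}$. For $k\geq4CN^\kappa$ the Neumann series gives the better bound $r_k\leq2/k$.

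Fix $\lambda>1$ and put $g_k=\lambda^k\|H_k\|_N$. Then $g_0=1$ and
$$g_k\leq\bigl(r_k\,\ell\lambda^\ell CN^\kappa\bigr)\max_{j<k}g_j.$$
There is $K\geq1$, depending on $\lambda$ but not on $N$, such that the factor in parentheses is at most $KN^{2m+1}$ for all $k$, and at most $1$ for $k\geq KN^\kappa$. Since $\kappa<1$, it follows that
$$g_k\leq(KN^{2m+1})^{KN^\kappa}\leq C_\lambda e^N$$
for all $k$ and $N$. The recursion also shows that the words in $H_k$ have length $O(k)$. Thus the entries of $H$ are entire. The same argument applies to $H^{-1}$.
\end{proof}

\begin{lemma}\label{resolution}
Let $\cR$ be a slow family with $b(\nabla)\cR\subseteq t\cR$. Then $\cR$ has a resolution $\cdots\to\cE_1\to\cE_0\to\cR\to0$, compatible with $\nabla$, by elementary families whose polynomials are powers of $b$.
\end{lemma}

\begin{proof}
Let $u$ be a column of generators and $m=\deg b$. The entries of $b(\nabla)^ku$ lie in $t\cR$ and have order at most $\kappa km+O(1)$. The filtration induced on $t\cR$ is good, so it differs by a bounded amount from the one defined by the generators $tu_i$. Hence $b(\nabla)^ku=tP_ku$ with $\ord P_k\leq\kappa km+O(1)$. For large $k$ this is less than $km$, and we obtain a surjection $\cE_0=\cE(b^k,P_k)\to\cR$. Its kernel $\cR'$ is slow. As $\cR$ has no $t$--torsion, $b(\nabla)^k\cR'\subseteq\cR'\cap t\cE_0=t\cR'$. We can therefore repeat the construction with $\cR'$.
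\end{proof}

\begin{proposition}\label{deformation}
Let $v\in\Z^n$. Suppose that $M$ has finitely many generators $u_i$ with $b(\theta_v)u_i=P_iu_i$, where $P_i\in V_{-1}D$ and $\ord_wP_i<\deg b$. Then
$$\Sol(M,\cO(w))\simeq\Sol(\gr^vM,\cO(w)).$$
The same holds with $\cO(w)/\cO(w')$ in place of $\cO(w)$, for all Gevrey weights $w'\leq w$ close enough to $w$.
\end{proposition}

\begin{proof}
Let $\cR_0$ be the Rees module generated by the $u_it^0$. Decomposing the $P_i$ into $v$--homogeneous parts, we see that $\cR_0$ is a quotient of an elementary family. The Rees module $\cR$ of a Kashiwara--Malgrange filtration is contained in some $t^{-k}\cR_0$, so it is slow. By Lemma \ref{resolution} it has an elementary resolution $\cE_\bullet$ in which the eigenvalues of all the matrices $\Gamma_i$ are roots of a single nonresonant polynomial.

Let $\mathbf e_{i+1}\mapsto d_i(t)\mathbf e_i$ be the differential. Since $t$ and $t-1$ are injective on $\cR$, the matrices $d_i(1)$ and $d_i(0)$ give free resolutions of $M$ and $\gr^vM$ respectively. Let $H^{(i)}$ be the matrix given by Lemma \ref{gauge} for $\cE_i$, and write
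$$H^{(i+1)}\,d_i\,(H^{(i)})^{-1}=\sum_{k\geq0}\delta_kt^k.$$
The differential commutes with $\nabla$, so $k\delta_k=\Gamma_{i+1}\delta_k-\delta_k\Gamma_i$. By nonresonance, $\delta_k=0$ for $k\geq1$. Thus
$$H^{(i+1)}(t)\,d_i(t)=d_i(0)\,H^{(i)}(t).$$
By Lemma \ref{entire}, the $H^{(i)}(1)$ are invertible and define an isomorphism from the complex $(\cO(w)^{\rank\cE_i},d_i(1))$ to the complex $(\cO(w)^{\rank\cE_i},d_i(0))$. This proves the first assertion.

Solution complexes have no cohomology in degrees $>n$, so after truncation only $\cE_0,\ldots,\cE_{n+1}$ matter. The finitely many strict inequalities which make these families elementary still hold for $w'$ near $w$. Hence the same operators $H^{(i)}(1)^{\pm1}$ preserve $\cO(w')$, and the second assertion follows.
\end{proof}

\begin{example}
One cannot replace $\gr^vM$ by the graded module of an arbitrary good filtration. The Bessel operator $(x\partial)^2-1+x^2$ has regular Fourier transform, and its monodromy is nontrivial. Its initial form $(x\partial)^2-1$ has the solutions $x$ and $x^{-1}$, whose monodromy is trivial.
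\end{example}

We also need to compare Gevrey solutions with formal ones. The next result is a multi-order form of comparison theorems of Y.~Laurent and T.~Monteiro Fernandes \cite{Lau1,LMF}. In its statement and proof, $V'$ is the $V$--filtration for the weight $\sum_{j\notin\sigma}e_j$, and $\theta'=\sum_{j\notin\sigma}x_j\partial_j$.

\begin{proposition}\label{fuchs}
Suppose that $M$ has finitely many generators $u_i$ with $b(\theta')u_i=P_iu_i$, where $P_i\in V'_{-1}D$ and $\ord_wP_i\leq\deg b$. Then $\Sol(M,\hO/\cO(w))=0$.
\end{proposition}

\begin{proof}
Let $m=\deg b$ and $D_{k,l}=\{P\in V'_kD:\ord P\leq l\}$. We prove the assertion for the larger class of modules having generators $u_1,\ldots,u_r$ and shifts $(k_i,l_i)\in\Z\times q^{-1}\Z$ such that
\begin{equation}\label{shifts}
b(\theta'+k_i)u_i=\sum_jP_{ij}u_j,\qquad P_{ij}\in D_{k_i-k_j-1,\,l_i-l_j+m}.
\end{equation}
This class is stable under submodules. Indeed, put $U_{k,l}=\sum_iD_{k-k_i,l-l_i}u_i$. Commuting $b(\theta'+k)$ past a monomial and using \eqref{shifts}, we get $b(\theta'+k)U_{k,l}\subseteq U_{k-1,l+m}$. For a submodule $M'$, the spaces $M'\cap U_{k,l}$ satisfy the same inclusions. Their direct sum is finitely generated over the ring $\bigoplus D_{k,l}$, which is a polynomial ring over a homogenized Weyl algebra and hence Noetherian. Bihomogeneous generators satisfy relations of the form \eqref{shifts}.

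Let $\Delta$ be the diagonal matrix with entries $b(\theta'+k_i)$. We claim that $\Delta-P$ is bijective on $(\hO/\cO(w))^r$. Say that a vector $(f_i)$ has degree $\nu$ if each $f_i$ is homogeneous of degree $\nu-k_i$ in the variables $x_j$, $j\notin\sigma$. Then $\Delta$ acts in degree $\nu$ as $b(\nu)$, and $P$ strictly raises degrees. Choose $\nu_0\geq1$ with $|b(\nu)|\geq(\nu/2)^m$ for $\nu\geq\nu_0$. The terms of degree $<\nu_0$ vanish in the quotient. On series with all terms of degree $\geq\nu_0$, the operator $\Delta-P$ has the inverse $\sum_{k\geq0}(\Delta^{-1}P)^k\Delta^{-1}$. We must show that this inverse preserves $\cO(w)^r$.

Let $g$ be such a Gevrey vector, and evaluate $\partial^\alpha(\Delta^{-1}P)^k\Delta^{-1}g$ at $p\in Y$. The result is zero unless $k\leq|\alpha|+\max_ik_i$. Expanding $P$ in monomials, each of its components is a sum of at most $C^k$ terms
$$\frac{c\,\partial^\alpha(\omega g_j)(p)}{b(\nu_1)\cdots b(\nu_{k+1})}.$$
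Here $|c|\leq C^k$, the integers $\nu_1,\ldots,\nu_{k+1}\geq\nu_0$ are distinct, and $\omega$ is a word of length $\leq Ck$. The shifts $l_i$ telescope, so $\ord\omega\leq km+C$. Apply Lemma \ref{words} with $N$ a fixed large multiple of $|\alpha|+1$. The sum is bounded by
$$C_1^N\alpha!^w(N^k/k!)^m\leq(C_1e^m)^N\alpha!^w.$$
Summing over $k$ proves the claim.

Let $L$ be the module defined by the relations \eqref{shifts} alone. Right multiplication by $\Delta-P$ is injective on $D^r$, because its leading part for the shifted $V'$--filtration is $\Delta$. So the claim gives $\Sol(L,\hO/\cO(w))=0$. The kernel $M'$ of $L\to M$ belongs to our class, and
$$\cH^i\Sol(M,\hO/\cO(w))\simeq\cH^{i-1}\Sol(M',\hO/\cO(w)).$$
Induction on $i$ finishes the proof.
\end{proof}

\section{Gevrey solutions and irregularity of Fourier transforms}\label{fourier}

Fix $S\subseteq\{1,\ldots,n\}$. To a Gevrey weight $w$ we attach the vector $v=v(w)$ with $v_j=qw_j$ for $j\in S$ and $v_j=q(w_j-1)$ for $j\notin S$. This choice is made so that, on monomials,
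\begin{equation}\label{key}
\ord_w=o_S+q^{-1}\deg_v.
\end{equation}
For an $S$--regular module $M$ we put $\Sp_w(M)=\gr^{v(w)}M$.

\begin{theorem}\label{main}
Let $M$ be $S$--regular, $Y$ a coordinate subspace and $w$ a Gevrey weight. Then the complex $i_Y^*\Sp_w(M)$ has regular holonomic cohomology on $Y$, and
$$\Sol(M,\cO(w))\simeq\Sol\bigl(i_Y^*\Sp_w(M)\bigr).$$
\end{theorem}

\begin{proof}
Put $v=v(w)$ and $M_0=\Sp_w(M)$. By Proposition \ref{KK}, generators of $M$ satisfy $b(\theta_v)u_i=P_iu_i$ with $P_i\in V_{-1}D$ and $o_S(P_i)\leq\deg b$. By \eqref{key}, $\ord_wP_i\leq\deg b-1/q$. So Proposition \ref{deformation} applies to $M$.

The module $M_0$ is $S$--regular and $v$--graded. Apply Proposition \ref{KK}, with the weight $\sum_{j\notin\sigma}e_j$, to homogeneous generators $u'_i$ of $M_0$. This gives relations $b'(\theta')u'_i=P'_iu'_i$ with $P'_i\in V'_{-1}D$ and $o_S(P'_i)\leq\deg b'$. We may replace $P'_i$ by its component of $v$--degree zero. Then $\ord_wP'_i\leq\deg b'$ by \eqref{key}, and Proposition \ref{fuchs} gives
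\begin{equation}\label{noslope}
\Sol(M_0,\hO/\cO(w))=0.
\end{equation}
Together with \eqref{formal}, we obtain
$$\Sol(M,\cO(w))\simeq\Sol(M_0,\cO(w))\simeq\Sol(M_0,\hO)\simeq\Sol(i_Y^*M_0).$$

It remains to prove regularity. The complex $i_Y^*M_0$ is the Koszul complex of the $x_j$, $j\notin\sigma$, on $M_0$. After adding a suitable constant on each summand, $\theta_v$ is a locally finite endomorphism of this complex. After the analogous correction, each $x_j\partial_j$ with $j\notin\sigma$ is homotopic to zero. Hence the operator
$$\sum_{j\in\sigma}v_jx_j\partial_j=q\sum_{j\in S\cap\sigma}x_j\partial_j$$
acts locally finitely on the cohomology modules. These are $(S\cap\sigma)$--regular, so they are regular by Brylinski's theorem.
\end{proof}

\begin{corollary}\label{algorithm}
Under the same hypotheses, for every $p\in Y$ and every $k$,
$$\cH^k\Sol(M,\cO(w))_p\simeq\Ext^k_D\bigl(\Sp_w(M),\C[[x-p]]\bigr)\simeq H^{-k}\bigl(i_p^*\Sp_w(M)\bigr)^*.$$
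The dimension of this space does not change when an automorphism of the field $\C$ is applied to $M$ and $p$. It can be computed by an algorithm when $M$ and $p$ are defined over a number field.
\end{corollary}

\begin{proof}
A regular holonomic complex has the same solution complex in convergent and in formal power series at a point \cite{KK2}. The isomorphisms follow from this, Theorem \ref{main} and adjunction. A $V$--adapted Gr\"obner basis gives a presentation of a Rees module and a polynomial $b$. Each of the finitely many steps $\cR\mapsto t\cR+b_1(\nabla)\cR$ is a syzygy computation. Finally, one restricts $\cR/t\cR$ to $p$. Algorithms for these operations are given in \cite{OT} and \cite[Chapter 5]{SST}.
\end{proof}

Assume now that $Y=\{x_n=0\}$. For rational $s\geq1$ we define the $D_Y$--module
$$\Psi_s(M)=\ker\Bigl(x_n:\Sp_s\bigl(M[x_n^{-1}]\bigr)\longrightarrow\Sp_s\bigl(M[x_n^{-1}]\bigr)\Bigr).$$
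We write $\Irr_Y^{(<s)}$ for the union of the $\Irr_Y^{(s')}$ with $s'<s$.

\begin{theorem}\label{irr}
Let $M$ be $S$--regular. Then $\Psi_s(M)$ is regular holonomic on $Y$, and there are isomorphisms of perverse sheaves
\begin{enumerate}
\item[i)] $\Irr_Y(M)\simeq\Sol(\Psi_1(M))$;
\item[ii)] $\Irr_Y(M)/\Irr_Y^{(s)}(M)\simeq\Sol(\Psi_s(M))$;
\item[iii)] $\Irr_Y^{(s)}(M)/\Irr_Y^{(<s)}(M)\simeq\Irr_Y(\Sp_sM)\simeq\Sol(\Psi_1(\Sp_sM))$, if $s>1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The quotient in ii) is $\Sol(M,\hO/\cO(s))$. Multiplication by $x_n$ is bijective on $\hO/\cO(s)$, so we may replace $M$ by $M[x_n^{-1}]$. By \eqref{formal}, $\Sol(M[x_n^{-1}],\hO)=0$. Hence
\begin{equation}\label{quotient}
\Irr_Y(M)/\Irr_Y^{(s)}(M)\simeq\Sol\bigl(M[x_n^{-1}],\cO(s)\bigr)[1].
\end{equation}
By Theorem \ref{main}, this is the solution complex of the regular holonomic complex $i_Y^*\Sp_s(M[x_n^{-1}])[-1]$. The left side of \eqref{quotient} is perverse. So, by the Riemann--Hilbert correspondence, the latter complex has cohomology only in degree $0$, where it is $\Psi_s(M)$. This proves ii), and i) is the case $s=1$.

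By i), $\Irr_Y(M)$ has finite length. Hence $\Irr_Y^{(<s)}(M)=\Irr_Y^{(s')}(M)$ for rational $s'<s$ close to $s$. Put $M_0=\Sp_s(M)$. The second assertion of Proposition \ref{deformation} and \eqref{noslope} give
$$\Irr_Y^{(s)}(M)/\Irr_Y^{(s')}(M)\simeq\Sol\bigl(M_0,\cO(s)/\cO(s')\bigr)\simeq\Irr_Y(M_0)/\Irr_Y^{(s')}(M_0).$$
To prove iii) it suffices to show that $\Irr_Y^{(s')}(M_0)=0$ for all rational $s'\in[1,s)$.

The module $M_1=M_0[x_n^{-1}]$ is $S$--regular and $v(s)$--graded. Apply Proposition \ref{KK} with the weight $-e_n$ to its homogeneous generators, and keep the components of $v(s)$--degree zero. The resulting operators $P_i$ satisfy $\ord_sP_i\leq\deg b$, and all their monomials have $e_n$--degree at least $1$. Since $\ord_{s'}=\ord_s-(s-s')\deg_{e_n}$ on monomials, we get $\ord_{s'}P_i<\deg b$. So Proposition \ref{deformation} applies with the weights $-e_n$ and $s'$. The operator $x_n\partial_n$ is locally finite on $M_2=\gr^{-e_n}M_1$, so Proposition \ref{fuchs} applies to $M_2$ with $P_i=0$. Thus
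$$\Sol(M_1,\cO(s'))\simeq\Sol(M_2,\cO(s'))\simeq\Sol(M_2,\hO).$$
By \eqref{quotient}, the perverse sheaves $\Irr_Y(M_0)/\Irr_Y^{(s')}(M_0)$ with $1\leq s'<s$ are all isomorphic. Comparing their length with that for $s'=1$ gives $\Irr_Y^{(s')}(M_0)=0$.
\end{proof}

Localization is also algorithmic \cite{OT}. Hence, as in Corollary \ref{algorithm}, the cohomology of the perverse sheaves in Theorem \ref{irr} can be computed at every point.

\begin{example}\label{bessel0}
The invariance in Corollary \ref{algorithm} fails for general holonomic modules. For $z\in\C^*$ consider the operator
$$x^2\partial\bigl(z(x+x^{-1})-2x\partial\bigr)\in\C[x]\langle\partial\rangle.$$
A power series $\sum_kc_kx^k$ is a solution if and only if $c_0=0$ and $z(c_{k-1}+c_{k+1})=2kc_k$ for $k\geq1$. This recurrence has the Bessel functions $J_k(z)$ and $Y_k(z)$ as a basis of solutions. The first decays factorially in $k$ and the second grows factorially. So there is a nonzero convergent solution at the origin exactly when $J_0(z)=0$. The zeros of $J_0$ form a countable set and are transcendental by Siegel's theorem. Hence this condition is not invariant under the automorphisms of $\C$.
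\end{example}

\section{On the irregularity complex of binomial $D$--modules}\label{binomial}

From now on $S=\{1,\ldots,n\}$. The torus $T=(\C^*)^d$ acts on $\operatorname{Spec}R$ through $A$. We recall some notions from \cite{DMM,MMW}. For $J\subseteq\{1,\ldots,n\}$ and a character $\rho$ of $\ker_\Z A_J$, the {\em toral prime} $I_{\rho,J}$ is generated by the binomials $\partial^{u_+}-\rho(u)\partial^{u_-}$, $u\in\ker_\Z A_J$, and the $\partial_j$ with $j\notin J$. It is the ideal of the closure of a $T$--orbit $O_{\rho,J}$ of dimension $\rank A_J$, and every orbit has this form. A graded $R$--module is {\em toral} if it has a finite filtration, called a toral filtration, whose quotients are shifts of modules $R/I_{\rho,J}$.

For a graded $R$--module $W$, the Euler--Koszul complex $\cK(E-\beta;W)$ is the Koszul complex on $D\otimes_RW=\C[x]\otimes_\C W$ of the commuting $D$--linear maps
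\begin{equation}\label{EK}
1\otimes y\longmapsto\sum_ja_{ij}x_j\otimes\partial_jy-(\beta_i+\deg_iy)\otimes y\qquad(1\leq i\leq d).
\end{equation}
Its homology is denoted by $\cH_k(E-\beta;W)$. If $M_A(I,\beta)$ is holonomic, then
\begin{equation}\label{toral}
M_A(I,\beta)\simeq\cH_0(E-\beta;R/I_{\rm toral}),
\end{equation}
where $I_{\rm toral}$ is the intersection of the toral primary components of $I$, and $R/I_{\rm toral}$ is toral \cite[Theorem 6.3 and Proposition 6.4]{DMM}.

\begin{proposition}
Every holonomic module $M_A(I,\beta)$ is $S$--regular. Hence Theorems \ref{main} and \ref{irr} and Corollary \ref{algorithm} apply to it.
\end{proposition}

\begin{proof}
By \eqref{toral}, its Fourier transform is a coherent twisted $T$--equivariant module supported on finitely many orbits. Such modules are regular holonomic \cite[Ch.~II, \S5]{Hotta}.
\end{proof}

For the rest of the paper we assume that $\beta$ is {\em totally nonresonant}:
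$$\beta\notin\Z^d+\C A_\tau\quad\text{whenever }\rank A_\tau<d.$$
The letter $\gamma$ will denote an element of $\beta+\Z^d$. For $\rank A_J=d$ we abbreviate $M_A(I_{\rho,J},\gamma)$ to $M_{\rho,J}(\gamma)$. If $J\subseteq\sigma$, we write $M^Y_{\rho,J}(\gamma)$ for the analogous $D_Y$--module, defined with the matrix $A_\sigma$. We keep the letter $\rho$ for restrictions of a character.

Let $\cC_\beta$ be the category of finitely generated $D$--modules which are supported, as $R$--modules, on finitely many orbits, and on which the $E_i$ are diagonalizable with joint eigenvalues in $\beta+\Z^d$. It is stable under subquotients and contains the modules $\cH_k(E-\gamma;W)$ for toral $W$.

\begin{lemma}\label{semisimple}
The category $\cC_\beta$ is semisimple, and its simple objects are the modules $M_{\rho,J}(\gamma)$. For toral $W$ we have $\cH_k(E-\gamma;W)=0$ for $k>0$, and also for $k=0$ if $\dim W<d$. Up to isomorphism, $M_{\rho,J}(\gamma)$ depends on $\gamma$ only modulo $\Z A_J$.
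\end{lemma}

\begin{proof}
Let $\Xi\subseteq\operatorname{Spec}R$ be the open set of points whose orbit has dimension $d$. We first show that a nonzero $M\in\cC_\beta$ does not vanish on $\Xi$. Choose an eigenvector $u\in M$, of eigenvalue $\gamma$, whose annihilator in $R$ is a graded associated prime of $M$. By the condition on supports, this prime is some $I_{\rho,J}$. If $\rank A_J<d$, there is a linear form $h$ vanishing on $A_J$ with $h(\gamma)\neq0$. Then $h(\gamma)u=\sum_{j\notin J}h(a_j)x_j\partial_ju=0$, a contradiction. So $O_{\rho,J}\subseteq\Xi$.

The orbits in $\Xi$ are smooth and closed in $\Xi$, and the $d$ vector fields of the action form a commuting frame on each of them. Hence, on $\Xi$, the Fourier transform of $\cK(E-\gamma;R/I_{\rho,J})$ is zero if $\rank A_J<d$. Otherwise it is a resolution of the direct image of a rank one connection on $O_{\rho,J}$. By the first paragraph, this proves that $M_{\rho,J}(\gamma)$ is simple and, through toral filtrations, the vanishing statements. For $j\in J$, multiplication by $\partial_j$ is injective on $R/I_{\rho,J}$ with cokernel of dimension $<d$. This gives the last assertion.

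Finally, let $M\in\cC_\beta$. By Kashiwara's equivalence, $M$ is generated on $\Xi$ by eigenvectors annihilated by $d$--dimensional toral primes. By the first paragraph these eigenvectors generate $M$. Each of them generates a quotient of some $M_{\rho,J}(\gamma)$, so $M$ is a sum of simple modules.
\end{proof}

Let $\rank A_J=d$. The facets of the {\em umbrella} $\Phi^w_{A_J}$ of \cite{SW} are the sets $\tau=\{j\in J:h(a_j)=w_j\}$ with $\rank A_\tau=d$, where $h$ is a linear form with $h(a_j)\leq w_j$ for all $j\in J$.

\begin{lemma}\label{facets}
We have
$$\Sp_w\bigl(M_{\rho,J}(\gamma)\bigr)\simeq\bigoplus_\tau\ \bigoplus_{\delta\in\Z A_J/\Z A_\tau}M_{\rho,\tau}(\gamma+\delta),$$
where $\tau$ runs over the facets of $\Phi^w_{A_J}$.
\end{lemma}

\begin{proof}
Rescaling the variables, we may assume that $\rho$ is trivial. Filter $W=R/I_{\rho,J}=\C[\N A_J]$ by the weight $qw$, and let $\mathcal W$ be its Rees module. The module $\gr W=\mathcal W/t\mathcal W$ is toral, so $\cH_1(E-\gamma;\gr W)=0$. Therefore $\cH_0(E-\gamma;\mathcal W)$ has no $t$--torsion. It is thus the Rees module of a good $V$--filtration of $M_{\rho,J}(\gamma)$, with graded module $\cH_0(E-\gamma;\gr W)$; compare \cite[Theorem 3.1.3]{SST}. The composition factors of the graded module do not depend on the good filtration. Moreover, the $E_i$ have degree zero, so they remain diagonalizable on the graded module of any good filtration. By semisimplicity,
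$$\Sp_w\bigl(M_{\rho,J}(\gamma)\bigr)\simeq\cH_0(E-\gamma;\gr W).$$

By Lemma \ref{semisimple}, it remains to find the $d$--dimensional quotients of a toral filtration of $\gr W$. The minimal primes of $\gr W$ are the $I_{\rho,\tau}$ for the facets $\tau$ \cite[\S2]{SW}. Fix $\tau$, with linear form $h$. For $a\in\N A_J$ put
$$\varepsilon(a)=\min\{w\cdot u:u\in\N^J,\ A_Ju=a\}-h(a)\geq0.$$
The module $\gr W$ has a basis $(z^a)_{a\in\N A_J}$. For $j\in\tau$ we have $\varepsilon(a+a_j)\leq\varepsilon(a)$, and $\partial_jz^a=z^{a+a_j}$ when equality holds. The vector $a_\tau=\sum_{j\in\tau}a_j$ is interior to the cone of $A_J$. So for any $a\in\Z A_J$ we have $a+ka_\tau\in\N A_J$ for large $k$. The sequence $\varepsilon(a+ka_\tau)$ is nonincreasing, nonnegative and has bounded denominators, so it is eventually constant.

Consequently the localization of $\gr W$ at $\prod_{j\in\tau}\partial_j$ has dimension one in each degree in $\Z A_J$. This localization kills all the quotients of a toral filtration except the shifts of $R/I_{\rho,\tau}$. Hence these shifts represent each class in $\Z A_J/\Z A_\tau$ exactly once.
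\end{proof}

The next lemma is a version of the restriction formulas of \cite{FW}.

\begin{lemma}\label{restriction}
Let $\rank A_\tau=d$ and $\eta=\tau\cap\sigma$. If $\rank A_\eta<d$, then $i_Y^*M_{\rho,\tau}(\gamma)=0$. Otherwise
$$i_Y^*M_{\rho,\tau}(\gamma)\simeq\bigoplus_{\delta\in\Z A_\tau/\Z A_\eta}M^Y_{\rho,\eta}(\gamma+\delta).$$
\end{lemma}

\begin{proof}
The quotient of $\C[O_{\rho,\tau}]$ by $R/I_{\rho,\tau}$ is a union of toral modules of dimension $<d$. So $M_{\rho,\tau}(\gamma)$ is quasi-isomorphic to $\cK(E-\gamma;\C[O_{\rho,\tau}])$, whose terms are free over $\C[x]$. Setting $x_j=0$ for $j\notin\sigma$ in \eqref{EK}, we obtain the Euler--Koszul complex of $\C[O_{\rho,\tau}]$ for the matrix $A_\sigma$. As a $\C[\partial_\sigma]$--module, $\C[O_{\rho,\tau}]$ is a direct sum of shifts of $\C[O_{\rho,\eta}]$, one for each $\delta\in\Z A_\tau/\Z A_\eta$.

If $\rank A_\eta=d$, the first step of the proof, applied to $A_\sigma$, gives the stated sum. If $\rank A_\eta<d$, choose a linear form $h$ vanishing on $A_\eta$ with $h(\gamma+\delta)\neq0$. The corresponding combination of the maps \eqref{EK} is a nonzero scalar on the summand indexed by $\delta$. So the Koszul complex of this summand is exact.
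\end{proof}

Let $M=M_A(I,\beta)$ be holonomic, and choose a toral filtration of $R/I_{\rm toral}$. List its $d$--dimensional quotients as shifts of $R/I_{\rho_i,J_i}$ generated in degree $\alpha_i$, and put $\beta_i=\beta+\alpha_i$. Each $d$--dimensional toral associated prime $I_{\rho,J}$ of $I$ appears $\mu_{\rho,J}$ times, where $\mu_{\rho,J}$ is its multiplicity in $I$. By Lemma \ref{semisimple},
\begin{equation}\label{sum}
M\simeq\bigoplus_iM_{\rho_i,J_i}(\beta_i).
\end{equation}
Let $\mathcal F(J)$ be the set of facets of $\operatorname{conv}(\{0\}\cup A_{J\cap\sigma})$ which do not contain $0$, viewed as subsets of $J\cap\sigma$. We take it to be empty if $\rank A_{J\cap\sigma}<d$. For $\eta\in\mathcal F(J)$ let $h_\eta$ be the linear form equal to $1$ on $A_\eta$, and put
$$s_J(\eta)=\max_{j\in J}h_\eta(a_j)\geq1.$$
For $\eta\in\mathcal F(J_i)$ we define
$$\cS_{i,\eta}=\bigoplus_{\delta\in\Z A_{J_i}/\Z A_\eta}\Sol\bigl(M^Y_{\rho_i,\eta}(\beta_i+\delta)\bigr).$$

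\begin{theorem}\label{decomposition}
Let $M=M_A(I,\beta)$ be holonomic with $\beta$ totally nonresonant. Let $Y$ be any coordinate subspace, and let $s\geq1$ be rational or $\infty$. Then
$$\Sol(M,\cO(s))\simeq\bigoplus_i\bigoplus_{\substack{\eta\in\mathcal F(J_i)\\ s_{J_i}(\eta)\leq s}}\cS_{i,\eta},\qquad\Irr_Y^{(s)}(M)\simeq\bigoplus_i\bigoplus_{\substack{\eta\in\mathcal F(J_i)\\ 1<s_{J_i}(\eta)\leq s}}\cS_{i,\eta}.$$
These complexes are semisimple perverse sheaves on $Y$ whose simple summands all have support $Y$. For $s'\leq s$, the map $\Irr_Y^{(s')}(M)\to\Irr_Y^{(s)}(M)$ is a split monomorphism.
\end{theorem}

\begin{proof}
Let $s$ be finite. The map $\tau\mapsto\tau\cap\sigma$ is a bijection from the facets of $\Phi^s_{A_J}$ with $\rank A_{\tau\cap\sigma}=d$ to the $\eta\in\mathcal F(J)$ with $s_J(\eta)\leq s$. Indeed, both sets are indexed by the same linear forms. So the first formula follows from Theorem \ref{main}, \eqref{sum} and Lemmas \ref{facets} and \ref{restriction}. For $s=\infty$, use \eqref{formal} and Lemma \ref{restriction} with $\tau=J_i$, and then apply the case $s=1$ on $Y$ itself.

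The modules $M^Y_{\rho,\eta}(\gamma)$ are simple. Since $A_\eta$ lies on an affine hyperplane off the origin, they are regular \cite[Ch.~II, 6.2]{Hotta}, and they have positive rank \cite{Ado}. So their solution complexes are simple perverse sheaves with support $Y$.

The map $\Sol(M,\cO(s'))\to\Sol(M,\cO(s))$ is injective on $\cH^0$, so its perverse kernel vanishes on a dense open set. This kernel is a sum of simple objects with support $Y$, hence it is zero. By semisimplicity the map splits. For $s'=1$ its cone $\Irr_Y^{(s)}(M)$ is therefore the sum of the remaining summands. The last assertion follows by passing to the quotients.
\end{proof}

We finally compute the stalks. Let $\xi_j$ be the coordinates on $\operatorname{Spec}R$. For $p\in Y$ and $\eta\in\mathcal F(J)$ put
$$Z_{\rho,J,\eta}(p)=\Bigl\{\xi\in O_{\rho,J}:\sum_{j\in\eta}p_j\xi_j=1\Bigr\}.$$

\begin{corollary}\label{stalks}
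Let $M=M_A(I,\beta)$ be holonomic, with $\beta$ outside a suitable countable union of algebraic hypersurfaces. Then $\cH^k(\Irr_Y^{(s)}(M))=0$ for $k\neq0$, and at every point $p\in Y$
$$\dim_\C\cH^0\bigl(\Irr_Y^{(s)}(M)\bigr)_p=(-1)^{d-1}\sum_{\rho,J}\mu_{\rho,J}\sum_{\substack{\eta\in\mathcal F(J)\\ 1<s_J(\eta)\leq s}}\chi\bigl(Z_{\rho,J,\eta}(p)\bigr).$$
The first sum runs over the $d$--dimensional toral associated primes of $I$.
\end{corollary}

\begin{proof}
We compute the stalk of $\cS_{i,\eta}$ at $p$. Put $O=O_{\rho_i,J_i}$, $\gamma=\beta_i$, $f=\sum_{j\in\eta}p_j\xi_j$ and $Z=O\cap f^{-1}(1)$. As in the proof of Lemma \ref{restriction}, the module defining $\cS_{i,\eta}$ is quasi-isomorphic to the Euler--Koszul complex of $\C[O]$ for $A_\sigma$, where $\partial_j$ acts as $\xi_j$ for $j\in\eta$ and as zero otherwise. Its restriction to $p$ is the Koszul complex on $\C[O]$ of the commuting operators
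$$\vartheta_k+\vartheta_k(f)-\gamma_k,\qquad\vartheta_k=\sum_ja_{kj}\xi_j\partial_{\xi_j}\quad(1\leq k\leq d).$$
By regularity, the stalk of $\cS_{i,\eta}$ is dual to this complex.

The ring $\C[O]$ is a countably generated module over the polynomial ring in the operators $\vartheta_k+\vartheta_k(f)$. It is an increasing union of finitely generated submodules, each of which is generically free. So the higher Koszul homology vanishes for $\gamma$ outside countably many hypersurfaces; this is generic vanishing on a torus, as in \cite{GL}. The characteristic varieties of the modules $M^Y_{\rho_i,\eta}(\gamma+\delta)$ do not depend on the parameter \cite{SW}. Hence $\cS_{i,\eta}$ is constructible for a finite stratification independent of $\beta$, and it is enough to impose the vanishing at one point of each connected stratum.

It remains to find the Euler characteristic. Up to a shift by $d$, our Koszul complex is the de Rham complex on $O$ of a regular rank one connection twisted by $e^f$. Before twisting, its Euler characteristic is $\chi(O)=0$. The direct image of the connection by $f$ is a regular holonomic complex on the line. By the index formula for connections on curves \cite{Del}, twisting by the exponential subtracts the Euler characteristic of the generic fibre of $f$. This is $\chi(Z)$, because $f$ is homogeneous of nonzero degree for the one-parameter subgroup given by a multiple of $h_\eta$. Thus the only nonzero cohomology group has dimension $(-1)^{d-1}\chi(Z)$, and Theorem \ref{decomposition} gives the result.
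\end{proof}

\begin{remark}
For generic $p$, Kouchnirenko's theorem gives
$$(-1)^{d-1}\chi\bigl(Z_{\rho,J,\eta}(p)\bigr)=\operatorname{vol}_{\Z A_J}(A_\eta).$$
When $Y$ is a hyperplane we recover the formula for the generic stalk in \cite[Theorem 5.1]{FC2}.
\end{remark}

\begin{example}
Let $Y=\{x_4=0\}$ and
$$A=\begin{pmatrix}1&1&1&2\\0&1&2&1\end{pmatrix}.$$
The only facet is $\eta=\{1,2,3\}$, and $h_\eta(a_4)=2$. So for totally nonresonant $\beta$, the sheaf $\Irr_Y^{(s)}(M_A(\beta))$ is zero for $s<2$. For $s\geq2$ it is the simple perverse sheaf $\Sol(M_{A_\eta}(\beta))$, of generic rank two.

If $p\neq0$, the variety $Z(p)$ is isomorphic to the complement in $\C^*$ of the roots of $p_1+p_2z+p_3z^2$. Hence, for very generic $\beta$, the dimension of the stalk of $\Irr_Y(M_A(\beta))$ at $p$ is the number of distinct nonzero roots of this polynomial. It is $2$ outside the surface $p_1p_3(p_2^2-4p_1p_3)=0$, it is $0$ on the three coordinate axes, and it is $1$ on the rest of that surface.
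\end{example}

\end{document}
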